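\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\Ex}{Exploit}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sm}{softmax}
\DeclareMathOperator{\lse}{lse}
\DeclareMathOperator{\val}{val}

\title{Last Iterate Convergence and Divergence\\ of Regularized Nash Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regularized Nash Dynamics (R-NaD), the method behind DeepNash, repeatedly solves a KL-regularized zero-sum game and moves the reference policy to the solution. It is often described as provably convergent. Under imperfect information, however, the published proof concerns a different, importance-weighted regularizer. We settle the question for the regularizer that is used in practice. First, on every game tree and for almost all payoffs, R-NaD with a small regularization strength $\lambda$ converges to a sequential equilibrium, with error $(K\lambda)^k$ after $k$ updates. Second, neither restriction can be removed. In particular, there is one finite game with perfect recall in which exact R-NaD, started from the uniform policy, remains exploitable by a fixed amount for \emph{every} $\lambda>0$. Finally, a quadratic penalty without importance weights restores linear convergence of the exploitability for small $\lambda$ in all games.
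\end{abstract}

\section{Introduction}

Two-player zero-sum extensive-form games model adversarial interaction under imperfect information, as in poker and Stratego. Policies for such games are increasingly stored in neural networks, which are hard to average. One therefore wants \emph{last-iterate convergence (LIC)}: the current policy should itself approach equilibrium.

Regularized Nash Dynamics (R-NaD) was designed for this purpose and reached expert level in Stratego \cite{P22}. Given a reference policy $\sigma$, a player who takes action $a$ at information set $s$ pays the opponent $\lambda\log(\pi(a|s)/\sigma(a|s))$. The equilibrium of this regularized game becomes the next reference policy. Recent work describes the resulting sequence as provably converging to a Nash equilibrium \cite{HL26}.

The available theorem says something different. P\'erolat et al.\ \cite[\S6]{P21} prove convergence when all equilibria are interior and the penalty is \emph{divided by the probability that the opponent and chance reach the current node}. They introduce the undivided penalty because it is better suited to sampling, and R-NaD uses that one. The two iterations agree in matrix games. For general game trees we know of neither a proof nor a counterexample, even if every regularized game is solved exactly.

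Our starting point is the work of Isobe, Abe and Ariu \cite{IAA} on mean field games. They identify a proximal point (PP) step with the equilibrium of a game regularized by an occupancy-weighted KL divergence. The weights move with the iterates, and they handle this with a \L{}ojasiewicz error bound. R-NaD has the same form, but each player's weights now depend on the opponent. We show that error bounds give convergence when they are strong enough to contract in a single step, and that otherwise the moving weights can destroy convergence.

\medskip\noindent\textbf{Contributions.}
\begin{enumerate}
\item We prove LIC of R-NaD on arbitrary trees, for almost all payoffs and small $\lambda$. Nash equilibria need not be unique or interior (Theorem~\ref{thm:generic}).
\item We give a quadratic penalty for which the restriction on payoffs disappears (Theorem~\ref{thm:quad}).
\item We show that R-NaD does not converge in general, and that no constant $\lambda$ repairs it (Theorem~\ref{thm:fail}).
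\end{enumerate}

Section~\ref{sec:prelim} fixes the setting. Sections~\ref{sec:pp} and~\ref{sec:fail} present the positive and negative results. Sections~\ref{sec:limit} and~\ref{sec:related} discuss limitations and earlier work. Complete proofs are in the appendices.

\section{Problem setting and preliminary facts}\label{sec:prelim}

\paragraph{Notation:} For a vector $\theta$, let $\lse(\theta)=\log\sum_ie^{\theta_i}$ and $\sm(\theta)_i=e^{\theta_i-\lse(\theta)}$. We write $\ee_i$ for a unit vector, $\one$ for the all-ones vector, and $\KL$ for the KL divergence. Throughout, $\beta=1/\lambda$.

\subsection{Zero-sum extensive-form games}

We consider a finite tree with perfect recall and positive chance probabilities. At a leaf $z\in Z$, player~2 pays $u(z)$ to player~1. An information set $s$ has actions $\mathcal A(s)$, and $\sgn(s)$ is $+1$ or $-1$ according as it belongs to player 1 or 2. A policy profile $\pi=(\pi_1,\pi_2)$ assigns a distribution $\pi_s$ on $\mathcal A(s)$ to each $s$. Set
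\[
J(\pi)=\E_\pi[u],\qquad \Ex(\pi)=\max_{\pi_1'}J(\pi_1',\pi_2)-\min_{\pi_2'}J(\pi_1,\pi_2').
\]
Nash equilibria are the profiles with zero exploitability.

An \emph{assessment} is a profile together with a belief over the nodes of each information set. A full-support profile determines one by Bayes' rule, and limits of these are called \emph{consistent}. A \emph{sequential equilibrium} \cite{KW} is a consistent assessment in which continuation play is optimal at every information set. Its profile is a Nash equilibrium. By the one-shot deviation principle \cite{HJS}, a consistent assessment is a sequential equilibrium if, at each $s$, only actions of maximal conditional value are played.

\subsection{Regularized Nash Dynamics}

For $\lambda>0$ and a full-support profile $\sigma$, the payments described in the introduction give the objective and action values
\begin{align}
J^{\lambda,\sigma}(\pi)&=\E_\pi\Big[u-\lambda\sum_{s\text{ visited}}\sgn(s)\KL(\pi_s,\sigma_s)\Big],\label{eq:J}\\
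Q^{\lambda,\sigma}(s,a,\pi)&=\sgn(s)\,\E_\pi\Big[u-\lambda\sum_{s'\text{ visited after }s}\sgn(s')\KL(\pi_{s'},\sigma_{s'})\,\Big|\,s,a\Big].\notag
\end{align}
The next fact is known \cite{P21}. Appendix~\ref{app:useful} includes a proof.

\begin{lemma}\label{lem:saddle}
$J^{\lambda,\sigma}$ has exactly one saddle point. It is the unique full-support solution of
\begin{equation}\label{eq:fixed}
\pi(a|s)\propto\sigma(a|s)\exp\big(\beta Q^{\lambda,\sigma}(s,a,\pi)\big).
\end{equation}
\end{lemma}

\begin{definition}
From a full-support profile $\sigma^0$, \emph{R-NaD} generates the sequence in which $\sigma^{k+1}$ is the saddle point of $J^{\lambda,\sigma^k}$.
\end{definition}

\section{R-NaD as a proximal point-type method}\label{sec:pp}

\subsection{Last-iterate convergence result}

\begin{theorem}\label{thm:generic}
Fix a tree and its chance probabilities. For Lebesgue-almost every $u\in\R^Z$ there is a sequential equilibrium $\alpha^\star$ with the following property. For each full-support $\sigma^0$ there are $K,\lambda_0>0$ such that, for $\lambda\le\lambda_0$ and $k\ge1$, the assessment $\alpha^k$ of $\sigma^k$ satisfies
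\[
\|\alpha^k-\alpha^\star\|+\Ex(\sigma^k)\le(K\lambda)^k.
\]
More precisely, this holds for all payoffs that are regular in the sense of Definition~\ref{def:reg}.
\end{theorem}

\begin{proof}[Proof sketch]
We split the logits into directions that diverge and directions $\xi$ that determine the limiting assessment. For almost all payoffs, the diverging directions have nonzero speed, and the indifference conditions $G(\xi)=0$ obey a \L{}ojasiewicz inequality with exponent one, $\|\xi-\xi^\star\|\le C\|G(\xi)\|$. A PP step gives $\|G(\xi^{k+1})\|=O(\lambda\|\xi^k-\xi^\star\|)$ up to exponentially small terms. Together these contract. See Appendix~\ref{app:generic}.
\end{proof}

\begin{remark}[Challenges in the proof]
In \cite{IAA}, the divergence from an equilibrium is weighted by the fixed equilibrium occupancy, so it telescopes. Here the corresponding weight for player~1 is the probability of $s$ under $(\pi_1^\star,\sigma_2^{k+1})$. This changes with $k$, and it tends to zero wherever the opponent stays away. Play at such information sets still affects exploitability, so we need an error bound on assessments.
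\end{remark}

\subsection{A variant that converges for all payoffs}

Let $\zeta(s)$ be the product of the probabilities, under $\pi$, of the owner's earlier actions on the way to $s$. It lies in $[0,1]$ and can be read off a sampled trajectory.

\begin{theorem}\label{thm:quad}
Replace $\KL(\pi_s,\sigma_s)$ in \eqref{eq:J} by $\frac12\zeta(s)\|\pi_s-\sigma_s\|_2^2$. For every game there is $K$ such that, for all $\lambda>0$ and all $\sigma$, a saddle point exists and every saddle point $\pi$ satisfies $\Ex(\pi)\le K\lambda\Ex(\sigma)$.
\end{theorem}

The proof in Appendix~\ref{app:quad} combines the PP inequality with a global error bound. It uses only that the moving weights lie in $[0,1]$.

\section{Failure of last-iterate convergence}\label{sec:fail}

\subsection{A non-convergence result}

\begin{theorem}\label{thm:fail}
\leavevmode
\begin{enumerate}
\item[(i)] There is a game with two information sets, regular payoffs, and a unique, fully mixed equilibrium such that, for every $\lambda_1>0$, some full-support $\sigma^0$ gives $\liminf_k\Ex(\sigma^k)\ge2$ for all $\lambda\ge\lambda_1$.
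\item[(ii)] There is a game in which R-NaD, started from the uniform profile, satisfies
\[
\liminf_{k\to\infty}\Ex(\sigma^k)\ge\frac1{200}\qquad\text{for every }\lambda>0.
\]
\end{enumerate}
Both games have payoffs in $[-400,400]$.
\end{theorem}

Part (i) shows that Theorem~\ref{thm:generic} needs small $\lambda$. Part (ii) shows that it needs a restriction on the payoffs.

\subsection{Intuition for divergence: a continuous-time inspection game}

In the game $\Gamma_0$, a smuggler (player 2) chooses a route $i\in\{1,2,3\}$ and earns $g_i$. An alarm then sounds with probability $v_i/100$. If it does, an inspector (player 1) searches one route without seeing $i$, and the smuggler pays $100$ if caught. We take $g=(0,16,7)$ and $v=(7,80,65)$. The smuggler's payoff matrix and value are
\[
A=\begin{pmatrix}-7&0&0\\16&-64&16\\7&7&-58\end{pmatrix},\qquad \val=-\frac{5040}{1243}=-4.0547\ldots
\]
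The unique equilibrium is $x^\star_i\propto1/v_i$, $y_i^\star=(g_i-\val)/v_i$.

Write the policies as $x^k=\sm(p^k)$ and $y^k=\sm(100q^k)$, and put $\kappa_k=\KL(y^k,y^{k-1})$. Equation \eqref{eq:fixed} becomes
\begin{equation}\label{eq:pq}
p^k-p^{k-1}=\beta Ay^k+\frac{\kappa_k}{100}v,\qquad
q^k-q^{k-1}=\beta(1-\phi_k)\sm(p^k+\log v),
\end{equation}
with $\phi_k=0$. We will need nonzero $\phi_k$ later.

For large logits and $t=\beta k$, this resembles the \emph{ideal motion} $\dot p=A\ee_j$, $\dot q=\ee_i$, where $p_i$ and $q_j$ are the largest coordinates. Table~\ref{tab} shows an ideal path that doubles in one cycle, and hence spirals outward forever. Along it $\max_ip_i/t\ge-4>\val$, so the smuggler's accumulated estimate overrates the game.

\begin{table}[ht]\centering
\begin{tabular}{cccc}\toprule
$t$&$p$&$q$&next $(i,j)$\\\midrule
23&$(-77,-192,-164)$&$(8,7,8)$&$(1,1)$\\
28&$(-112,-112,-129)$&$(13,7,8)$&$(2,1)$\\
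34&$(-154,-16,-87)$&$(13,13,8)$&$(2,2)$\\
35&$(-154,-80,-80)$&$(13,14,8)$&$(3,2)$\\
41&$(-154,-464,-38)$&$(13,14,14)$&$(3,3)$\\
43&$(-154,-432,-154)$&$(13,14,16)$&$(1,3)$\\
46&$(-154,-384,-328)$&$(16,14,16)$&$(1,1)$\\\bottomrule
\end{tabular}
\caption{One cycle of the ideal motion. The last row is twice the first.}\label{tab}
\end{table}

\subsection{Proof sketch of the non-convergence result}

R-NaD follows the spiral once the logits are much larger than $1+\beta$, which gives (i). For (ii) the start is fixed while $\beta$ may be arbitrarily large, so the game must generate such logits by itself.

We give the inspector two unprofitable opening moves. The ratio of their probabilities changes by a bounded factor per update, however large $\beta$ is. The smuggler's belief about the opening therefore acts as a clock. While the clock runs, a decoy route absorbs almost all alarms, so the inspector stops learning and the smuggler's logits grow. When the belief flips, the decoy becomes costly and the spiral starts. The smuggler then overrates the inspection game and ends up entering it, although staying out is strictly better. Appendix~\ref{app:fail} gives the details.

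\section{Limitations}\label{sec:limit}

We study exact tabular updates with constant $\lambda$. We do not treat sampling, function approximation, or the cost of solving each regularized game, and we report no experiments. The constants in Theorems~\ref{thm:generic} and~\ref{thm:quad} depend on the game and are not explicit. Poker and Stratego have many tied payoffs, so Theorem~\ref{thm:generic} does not decide those particular games. The game in Theorem~\ref{thm:fail}(ii) is artificial and uses a very small chance probability.

\section{Related works}\label{sec:related}

The closest work is \cite{P21}. Its convergence theorem, and its conjecture about non-interior equilibria, concern the importance-weighted penalty. Our counterexamples do not contradict either. Moving reference policies are analyzed for monotone games in \cite{Abe} and for mean field games in \cite{IAA}. Orabona \cite{O26} proves LIC of optimistic multiplicative weights on simplices without uniqueness. In these settings no opponent controls the weights in a player's divergence.

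For policy-gradient methods on game trees, Sokota et al.\ \cite{S23} observe convergence empirically with a moving reference policy. Liu, Farina and Ozdaglar \cite{LFO} prove best-iterate convergence to a regularized equilibrium, with a regularizer weighted as in \eqref{eq:J}. Kalogiannis and Farina \cite{KF} prove LIC of alternating regularized policy gradient to an approximate equilibrium. These guarantees do not address the sequence of reference policies in R-NaD.

Several of our tools are classical. Expanding best-response cycles go back to Shapley \cite{Sh}; see also \cite{GH}. Regularity through Sard's theorem is due to Harsanyi \cite{Ha}, and Kreps and Wilson \cite{KW} stratify consistent assessments to prove generic properties. McKelvey and Palfrey \cite{MP} obtain sequential equilibria as logit limits. Error bounds give linear rates for PP methods in \cite{Lu} and for zero-sum games in \cite{GPS}. Cai et al.\ \cite{Cai} identify accumulated logits as a cause of slow convergence.

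\section{Conclusion}

R-NaD converges linearly for almost all payoffs when the regularization is weak, but it is not a convergent method for all zero-sum games with perfect recall. It remains to find checkable conditions for convergence that cover games with tied payoffs.

\appendix

\section{Proof of Theorem~\ref{thm:generic}}\label{app:generic}

Logits and action values are taken in the Euclidean space $V=\bigoplus_s\R^{\mathcal A(s)}/\R\one$. Let $\pi(\theta)$ and $\alpha(\theta)$ be the profile and assessment with logits $\theta$. Let $Q(\alpha,u)\in V$ be the unregularized conditional action values, which are polynomial in $\alpha$ and linear in $u$. By Lemma~\ref{lem:saddle}, $\theta^{k+1}$ is the unique solution of
\begin{equation}\label{eq:logit}
\theta=\theta^k+\beta Q(\alpha(\theta),u)+R(\theta,\theta^k),
\end{equation}
where $R$ is continuous and $\|R\|=O\big(\sum_s\KL(\pi_s(\theta),\pi_s(\theta^k))\big)$.

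\subsection{Assessments at infinity}

For a pure profile $b$, put $\langle b,\theta\rangle=\sum_s\theta(s,b_s)$. Drawing all actions in advance selects $b$ with probability proportional to $e^{\langle b,\theta\rangle}$. Hence every coordinate of $\alpha(\theta)$ has the form
\begin{equation}\label{eq:ratio}
\frac{\sum_bn_be^{\langle b,\theta\rangle}}{\sum_bd_be^{\langle b,\theta\rangle}},\qquad0\le n_b\le d_b.
\end{equation}
Consider the finitely many linear forms $\ell=\langle b-b',\cdot\rangle$ on $V$. A \emph{cell} $C$ is a nonempty set obtained by prescribing the sign ($+$, $0$ or $-$) of each form. Let $\mathcal L_C$ be the forms positive on $C$, and let $W_C$ be the common kernel of those vanishing on $C$.

Define $\alpha_C$ by keeping in \eqref{eq:ratio} only those $b$ that maximize $\langle b,\cdot\rangle$ on $C$ subject to $d_b>0$. This function is smooth and depends only on the projection $\xi$ of $\theta$ onto $W_C^\perp$. Comparing the discarded terms with the retained denominator gives
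\begin{equation}\label{eq:tail}
\|\alpha(\theta)-\alpha_C(\xi)\|=O(e^{-m})\quad\text{if }\ell(\theta)\ge m\text{ for all }\ell\in\mathcal L_C.
\end{equation}
Put $F_C(\xi)=Q(\alpha_C(\xi),u)$, and let $G_C(\xi)$ be its projection onto $W_C^\perp$.

\begin{definition}\label{def:reg}
A \emph{limit solution} is a pair $(C,\xi)$ with $F_C(\xi)\in\overline C$. The payoff $u$ is \emph{regular} if, at every limit solution, $F_C(\xi)\in C$ and $DG_C(\xi)$ is invertible.
\end{definition}

\begin{lemma}\label{lem:limit}
A limit solution exists. At each one, $\alpha_C(\xi)$ is a sequential equilibrium.
\end{lemma}
\begin{proof}
Let $\theta_\beta$ solve \eqref{eq:logit} with $\theta^k=0$, so that $R$ is bounded. Choose a sequence $\beta\to\infty$ along which every $\ell(\theta_\beta)$ converges in $[-\infty,\infty]$. Let $W$ be the common kernel of the forms with finite limit. The projection of $\theta_\beta$ onto $W^\perp$ converges to some $\xi$. Its projection onto $W$ eventually lies in a single cell $C$, with $W_C=W$ and $\ell(\theta_\beta)\to\infty$ for $\ell\in\mathcal L_C$. By \eqref{eq:logit} and \eqref{eq:tail}, $\theta_\beta/\beta\to F_C(\xi)$. Applying each form shows that this limit lies in $\overline C$.

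For any limit solution and any $w\in C$, we have $\alpha_C(\xi)=\lim_{t\to\infty}\alpha(tw+\xi)$, so this assessment is consistent. It plays only maximizers of $w(s,\cdot)$. These actions also maximize every vector in $\overline C$, including $F_C(\xi)$. The one-shot deviation principle finishes the proof.
\end{proof}

\begin{lemma}
Almost every $u$ is regular.
\end{lemma}
\begin{proof}
For any assessment $\alpha$ with profile $\pi$, the map $u\mapsto Q(\alpha,u)$ is onto $V$. Indeed, represent $r\in V$ so that $\sum_a\pi(a|s)r(s,a)=0$ for all $s$, and let $u(z)$ be the sum of $\sgn(s)r(s,a)$ along the path to $z$. In the value of $(s,a)$, later terms have mean zero and earlier terms do not depend on $a$. Thus $Q(\alpha,u)=r$.

It follows that $(\xi,u)\mapsto F_C(\xi)\bmod W$ is a submersion for every subspace $W$. By the parametric transversality theorem \cite[Ch.~2, \S3]{GP}, for almost every $u$ the derivative in $\xi$ is surjective at every zero. Taking $W=W_C$ gives the invertibility. Taking $W=W_C\cap\ker\ell$ with $\ell\in\mathcal L_C$, the target has larger dimension than the domain, so there is no zero. This excludes $F_C(\xi)\in\overline C\setminus C$. Only finitely many pairs $(C,W)$ occur.
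\end{proof}

\subsection{The contraction}

Let $u$ be regular and fix a limit solution $(C,\xi^\star)$. We drop the subscript $C$ from $W,\mathcal L,F,G$. Set $\omega^\star=F(\xi^\star)\in C$ and $\alpha^\star=\alpha_C(\xi^\star)$. Choose $\gamma,\delta>0$ so that $\ell(\omega)\ge2\gamma$ for $\ell\in\mathcal L$ and $\|\omega-\omega^\star\|\le\delta$. Since $G(\xi^\star)=0$, the inverse function theorem gives a continuous local inverse with
\begin{equation}\label{eq:EB}
\|G^{-1}(e)-\xi^\star\|\le K_1\|e\|.
\end{equation}

Let $\xi^k$ be the projection of $\theta^k$ onto $W^\perp$. Put $r_k=(1+\|\xi^0-\xi^\star\|)(K/\beta)^k$, with $K\ge1$ chosen below. For large $\beta$ we prove by induction that
\begin{equation}\label{eq:ind}
\|\xi^k-\xi^\star\|\le r_k,\qquad\ell(\theta^k)\ge\ell(\theta^0)+\gamma\beta k\quad(\ell\in\mathcal L).
\end{equation}
This holds for $k=0$. We assume $\beta\ge K$ and $e^{-\gamma\beta}\le1/\beta$. Implied constants may depend on $\theta^0$, but not on $k$, $K$ or $\beta$.

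Assume \eqref{eq:ind}, and consider the candidates
\[
\theta=\theta^k+\beta\omega+\xi-\xi^k,\qquad
\omega\in W,\ \|\omega-\omega^\star\|\le\delta,\qquad
\xi\in W^\perp,\ \|\xi-\xi^\star\|\le r_{k+1}.
\]
Since $\|\xi-\xi^k\|\le2r_k\le2r_0$, for large $\beta$ every candidate satisfies the second part of \eqref{eq:ind} at $k+1$. By \eqref{eq:tail}, $Q(\alpha(\theta),u)=F(\xi)+O(r_k/\beta)$.

Next we bound $R$. Let $\mathcal A^\star_s$ be the maximizers of $\omega^\star(s,\cdot)$. As $\omega\in C$, we may represent $\omega(s,\cdot)$ as zero on $\mathcal A_s^\star$ and negative elsewhere. With $\Delta=\theta_s-\theta_s^k$,
\[
\KL(\pi_s(\theta),\sigma_s^k)=\langle\pi_s(\theta),\Delta\rangle-\log\langle\sigma_s^k,e^\Delta\rangle
\le O(r_k)-\log\sigma_s^k(\mathcal A_s^\star)=O(r_k).
\]
The last step uses $-\log\sigma_s^k(\mathcal A_s^\star)=O(e^{-\gamma\beta k})$, which follows from \eqref{eq:ind}.

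Thus \eqref{eq:logit} reads $\omega=F(\xi)+e(\omega,\xi)$, with $e$ continuous and $\|e\|\le K_2r_k/\beta$. Take $K=\max(1,K_1K_2)$. By \eqref{eq:EB} and continuity of $F$, for large $\beta$, uniformly in $k$, the map
\[
(\omega,\xi)\longmapsto\Big(\mathrm{proj}_W\big(F(\xi)+e\big),\ G^{-1}\big(-\mathrm{proj}_{W^\perp}e\big)\Big)
\]
sends the product of the two balls into itself. Brouwer's theorem gives a candidate that solves \eqref{eq:logit}. By uniqueness it is $\theta^{k+1}$, which closes the induction.

Finally, \eqref{eq:tail} and \eqref{eq:ind} give $\|\alpha^k-\alpha^\star\|=O(r_k)$. Exploitability is Lipschitz in the profile and vanishes at $\alpha^\star$. Enlarging $K$ proves the theorem.\qed

\section{Proof of Theorem~\ref{thm:quad}}\label{app:quad}

We use the sequence form \cite{vS}. Let $\zeta=(\zeta_1,\zeta_2)$ be the pair of realization plans, so $\zeta(s,a)=\zeta(s)\pi(a|s)$. The probability of $s$ is $\zeta(s)w(s)$, where $w(s)\in[0,1]$ is linear in the opponent's plan. Define the linear map $(B\zeta)_s=\zeta(s,\cdot)-\zeta(s)\sigma_s$. It is bounded uniformly in $\sigma$ and vanishes at the plans $\zeta^\sigma$ of $\sigma$.

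Player $i$'s expected penalty is $R_i=\frac12\sum_{s\text{ of }i}w(s)\|(B\zeta)_s\|_2^2$. It is nonnegative, convex in $\zeta_i$, and linear in the other plan. So $J-\lambda R_1+\lambda R_2$ is concave-convex and has a saddle point $\zeta$.

Let $\langle\cdot,\cdot\rangle_w$ be the semi-inner product with the weights $w(s)$ at $\zeta$, and let $\langle\cdot,\cdot\rangle_{w,1}$ be its part over player 1's information sets. For any plans $\hat\zeta$, player 1's first-order condition and $R_2(\hat\zeta_1,\zeta_2)\ge0$ give
\[
J(\hat\zeta_1,\zeta_2)-J(\zeta)\le\lambda\big(\langle B\zeta,B\hat\zeta\rangle_{w,1}-2R_1(\zeta)+R_2(\zeta)\big).
\]
Adding the same inequality for player 2 yields
\begin{equation}\label{eq:quad}
J(\hat\zeta_1,\zeta_2)-J(\zeta_1,\hat\zeta_2)\le\lambda\big(\langle B\zeta,B\hat\zeta\rangle_w-\tfrac12\|B\zeta\|_w^2\big).
\end{equation}
Let $\zeta^\star$ be the equilibrium nearest to $\zeta^\sigma$. For $\hat\zeta=\zeta^\star$ the left side is nonnegative, so
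\[
\|B\zeta\|_w\le2\|B(\zeta^\star-\zeta^\sigma)\|_w=O(\|\zeta^\star-\zeta^\sigma\|).
\]
Hoffman's bound \cite{Ho} states that the distance to a nonempty polyhedron is at most a constant times the largest violation of its defining inequalities. Exploitability is a maximum of finitely many linear functions of the plans, so $\|\zeta^\star-\zeta^\sigma\|=O(\Ex(\sigma))$. Maximizing \eqref{eq:quad} over $\hat\zeta$ gives $\Ex(\pi)=O(\lambda\|B\zeta\|_w)=O(\lambda\Ex(\sigma))$.\qed

\section{Proof of Theorem~\ref{thm:fail}}\label{app:fail}

\subsection{The ideal motion}

Route indices are taken modulo $3$. Set
\[
(\gamma_i)=(v_i+g_{i+1}-g_i)=(23,71,58),\qquad(\delta_i)=(g_{i+1}-g_{i+2})=(9,7,-16).
\]
\emph{Round $i$} starts at a state with $q_i=q_{i+2}$. Its \emph{data} are $w=(p_i-p_{i+1},\,p_i-p_{i+2},\,q_i-q_{i+1})$. The pair $(i,i)$ is played for time $r=w_1/\gamma_i$. At that moment $p_i=p_{i+1}$, and both exceed $p_{i+2}$ by $m=w_2-w_1+\delta_ir$. Then $(i+1,i)$ is played for time $r'=w_3+r$. Round $i+1$ follows, with data
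\[
(m+\delta_ir',\ \gamma_ir',\ r)=T_iw,\qquad
T_i=\begin{pmatrix}2\delta_i/\gamma_i-1&1&\delta_i\\1&0&\gamma_i\\1/\gamma_i&0&0\end{pmatrix}.
\]
This is the ideal motion provided that $w_3\ge0$ and the four \emph{margins} $w_1$, $w_2$, $m$, $(T_iw)_1$ are positive. A full cycle acts by
\[
T=T_3T_2T_1=\begin{pmatrix}
29539/47357&4160/2059&-36045/2059\\
2125/1633&1/71&1642/71\\
105/4118&-57/4118&560/2059\end{pmatrix}.
\]

\begin{lemma}\label{lem:ideal}
The matrices $2^{-n}T^n$ converge. For $w^\circ=(3,2,0)$, the limit of $2^{-n}T^nw^\circ$ is a positive multiple of $w^\star=(115,87,1)$. There is $c_0>0$ such that, starting round $1$ from $w^\circ$, every round has margins at least $2c_0$ times the norm of its data.
\end{lemma}
\begin{proof}
Each $T_i$ has determinant one, and $Tw^\star=2w^\star$ by Table~\ref{tab}. The trace of $T$ is $\tau=43086/47357\in(0.90,0.91)$. The other two eigenvalues are therefore the roots of $X^2+(2-\tau)X+\frac12$, which are nonreal with modulus $2^{-1/2}$. This proves convergence. The Cayley--Hamilton theorem gives
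\begin{equation}\label{eq:CH}
T^3=\tau T^2+(\tfrac72-2\tau)T+I,
\end{equation}
and all three coefficients are positive.

Let $\mathcal K=\{w:\frac{14}{23}w_1<w_2<w_1,\ w_3\ge0\}$. This convex cone contains $w^\star$, as well as
\[
w^\circ,\qquad Tw^\circ\approx(5.912,\,3.932,\,0.049),\qquad T^2w^\circ\approx(10.777,\,8.877,\,0.110).
\]
By \eqref{eq:CH} it contains every $T^nw^\circ$. The limit of $2^{-n}T^nw^\circ$ is a positive multiple of $(T^2+(2-\tau)T+\frac12I)w^\circ$, which has positive coordinates.

Suppose $w,Tw\in\mathcal K$. In round 1, $m=w_2-\frac{14}{23}w_1>0$. The next data $w'=T_1w$ satisfy $0<w_1'<\frac{18}{23}w_1+9w_3<w_2'$, so $m>0$ in round 2. As $\delta_2>0$, the data of round 3 are positive. There $m=(Tw)_1+16r'>0$. Hence all margins are positive along the orbit and at $w^\star$. Convergence of the normalized orbit gives $c_0$.
\end{proof}

\subsection{R-NaD follows the ideal motion}

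The \emph{lead} of a vector is its largest coordinate minus its second largest.

\begin{lemma}\label{lem:shadow}
For every $D\ge1$ there is $L_0$ with the following property. Let $\beta>0$, $B=1+\beta$ and $L\ge L_0B$. Suppose \eqref{eq:pq} holds for $k>k_0$, with $\phi_k\ge0$ and $\sum_{k>k_0}\phi_k\le1$. Suppose also that, modulo constants, $(p^{k_0},q^{k_0})$ is within $DB$ of $(L(0,-3,-2),\,0)$. Then the larger of the leads of $p^k$ and $q^k$ tends to infinity, and
\[
\liminf_{k\to\infty}\frac{\max_ip_i^k}{\beta k}\ge-4.
\]
\end{lemma}
\begin{proof}
Constants below depend only on $D$. Bounding KL by its symmetrization gives
\begin{equation}\label{eq:kappa}
\kappa_k\le100\langle y^k-y^{k-1},q^k-q^{k-1}\rangle\le50\beta\|y^k-y^{k-1}\|_1\le100\beta.
\end{equation}
So all increments are $O(\beta)$. If $p_i$ leads by $l$ at step $k$, the increment of $q$ is $\beta\ee_i+O(\beta e^{-l}+\beta\phi_k)$. If $q_j$ leads by at least $l$ at steps $k-1$ and $k$, the increment of $p$ is $\beta A\ee_j+O(\beta e^{-l})$.

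\emph{One round.} Suppose the state is within $DB$ of the start of an ideal round whose data satisfy $w_3\ge0$, whose margins are at least $c_0\|w\|$, and for which $\|w\|/B$ is large. We compare the two paths, with each step taking time $\beta$.

The ideal path has ties at times $0$, $r$ and $r+r'$. Surround them by disjoint windows whose radius is a small constant times $\|w\|$. Outside the windows both ideal leads are at least $c\|w\|$, for a constant $c>0$. Inside a window this holds for the player who is not tied, while the tied player's ideal lead is at least the time distance to the tie.

Argue up to the first step at which the deviation exceeds $c\|w\|/8$. Steps at which a player has ideal lead at least $c\|w\|$ contribute a total error $O(\|w\|e^{-c\|w\|/2}+\beta)=O(B)$ to the opponent's logits. Suppose the deviation on entering a window is $E$. Then the tied player's logits deviate by at most $E+O(B)$ throughout that window. So, outside a time interval of length $O(E+B)$, this player has the correct leader, with a lead growing at least linearly in the distance from the interval. Summing a geometric series, the opponent's logits acquire an error $O(E+B)$.

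There are three windows, so the deviation stays $O(B)$, and the threshold $c\|w\|/8$ is never reached. Within time $O(B)$ of $r+r'$, the difference $q_{i+1}-q_i$ changes sign. At that step it is at most $\beta$ in absolute value. The state is then within $B$ of the start of round $i+1$, with data $T_iw+O(B)$.

\emph{All rounds.} As long as the hypothesis above holds, the data at successive cycles obey $w^{(n+1)}=Tw^{(n)}+O(B)$. Since $\|T^n\|=O(2^n)$,
\[
w^{(n)}=LT^nw^\circ+O(B2^n).
\]
For large $L_0$, Lemma~\ref{lem:ideal} shows that the hypothesis holds in every round. Moreover, $2^{-n}w^{(n)}\to\chi w^\star$ for some $\chi>0$. At each step of cycle $n$, one of the leads is therefore of order $2^n$.

The six phases of cycle $n$ last $\chi2^n(5,6,1,6,2,3)+o(2^n)$, and $p$ has its ideal velocity up to an error $O(B)$ per round. Summing over earlier cycles, $(\beta k,p^k)/(\chi2^n)$ follows Table~\ref{tab} up to $o(1)$. In the table, $\max_ip_i+4t$ is affine between rows and nonnegative in each row. This proves the last claim.
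\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}(i)]
Start $\Gamma_0$ from $p^0=L(0,-3,-2)$ and $q^0=0$, with $L\ge L_0(1+1/\lambda_1)$. By Lemma~\ref{lem:shadow}, at every late step one player is almost pure. A pure smuggler can be held to $-7$ or less, and a pure inspector concedes at least $7$. Both numbers differ from $\val$ by more than $2$.

It remains to check regularity. By Lemma~\ref{lem:limit}, a limit solution has the fully mixed profile $(x^\star,y^\star)$, so $C=\{0\}$. The derivatives of $p\mapsto\sm(p+\log v)$ and $q\mapsto A\sm(100q)$ are invertible modulo constants. Hence so is $DG_C$.
\end{proof}

\subsection{A game that starts the spiral by itself}

Let $\rho=e^{-N}$, where $N$ is a large constant that does not depend on $\beta$. In the game $\Gamma_1$, player~1 secretly chooses $a\in\{0,1,2\}$. Chance then selects one of three branches uniformly.
\begin{itemize}
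\item \emph{Test $n$}, for $n=1,2$. Player 2 is told $n$ and either blocks or passes. Player 1 receives $3(\bar b_n-1_{\rm block})$ if $a=n$, and $0$ otherwise. Here $\bar b_1=2/3$ and $\bar b_2=4/5$.
\item \emph{Smuggling.} Play continues with probability $\rho_a$, where $(\rho_0,\rho_1,\rho_2)=(0,1,\rho)$, and otherwise ends with payoff $0$. Player 2, who is not told $a$, either stays out for payoff $0$ or enters. On entering she receives $4.02$ and plays $\Gamma_0$ with an extra \emph{decoy} route $0$. The decoy always sounds the alarm. Whatever the inspector does, it pays her $d_1=-4.03$ if $a=1$ and $d_2=-400$ if $a=2$.
\end{itemize}
The inspector remembers $a$, so he has two information sets after an alarm. Both start from a rational full-support policy $y^\circ$ with
\[
Ay^\circ=h\one+\varepsilon(0,-3,-2),\qquad\val\le h<-4.04,\qquad\varepsilon>0.
\]
Such a policy exists near $y^\star$, because $y\mapsto Ay\bmod\R\one$ is a rational affine bijection on the plane $\sum_iy_i=1$. We fix $\varepsilon$ before choosing $N$. All other initial policies are uniform.

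\begin{lemma}\label{lem:small}
For large $N$ there is $\beta_0$ such that $\liminf_k\Ex(\sigma^k)\ge1/100$ in $\Gamma_1$ for all $\beta\ge\beta_0$.
\end{lemma}
\begin{proof}
Here $o(1)$ refers to $\beta\to\infty$ with $N$ fixed, uniformly in $k$.

\paragraph{(I) The update equations.}
At step $k$, let $\nu^k$ be the law of $a$, let $b_n^k$ be the blocking probabilities, and let $\eta_k$ be the probability of entering. Let $x^k=\sm(p_0^k,\dots,p_3^k)$ be the route policy, with $p^0=0$. In the smuggling branch, player 2 assigns probability $\mu_k=\rho\nu_2^k/(\nu_1^k+\rho\nu_2^k)$ to $a=2$. Put $\bar d_k=(1-\mu_k)d_1+\mu_kd_2$.

The inspector's two information sets have the same action values modulo constants, so they share one policy $y^k$. Routes $1,2,3$ obey \eqref{eq:pq}, where $\phi_k$ is the probability of the decoy given an alarm. For the decoy,
\[
p_0^k-p_0^{k-1}=\beta\bar d_k+\kappa_k.
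\]
We use the identity $\langle\sm\theta,\theta-\theta'\rangle-\KL(\sm\theta,\sm\theta')=\lse\theta-\lse\theta'$. Applied to the route choice, it shows that the log-odds of entering are
\begin{equation}\label{eq:entry}
f_k=4.02\beta k+\lse(p_0^k,\dots,p_3^k)-\log4,\qquad\text{so}\qquad
\eta_kx_0^k\le e^{4.02\beta k+p_0^k}.
\end{equation}

Let $U_a^k$ be $\beta$ times player 2's regularized value at the entry node, given $a$, including her penalty there. Put $\Lambda_k=\log((1+e^{f_k})/2)\ge-\log2$. The same identity, applied to the entry choice, gives $(1-\mu_k)U_1^k+\mu_kU_2^k=\Lambda_k-\Lambda_{k-1}$. Only the decoy's payoff depends on $a$, so $U_1^k-U_2^k=\beta(d_1-d_2)\eta_kx_0^k$.

Penalties in the tests do not depend on $a$. With $s_a^k=\beta(\bar b_a-b_a^k)$, the remaining equations are therefore, for $a=1,2$,
\begin{equation}\label{eq:root}
\log\frac{\nu_a^k}{\nu_0^k}=\sum_{j=1}^k\Big(s_a^j-\frac{\rho_a}3U_a^j\Big),\qquad
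\log\frac{b_a^k}{1-b_a^k}=3\beta\sum_{j=1}^k\nu_a^j.
\end{equation}

\paragraph{(II) The clock.}
Assume for now that
\begin{equation}\label{eq:H}
\eta_1\le e^{-\beta/200},\qquad\eta_jx_0^j\le e^{-\beta j/200}\quad(1\le j\le k).
\end{equation}
Then $\sum_{j\le k}U_a^j=\Lambda_k+o(1)$, and $\Lambda_1=-\log2+o(1)$.

Consider \eqref{eq:root} at step 1. If $b_a^1$ exceeded $\bar b_a$ by a fixed amount, then $\beta\nu_a^1$ would tend to zero and $b_a^1$ to $1/2$, a contradiction. Hence $\nu_a^1=O(1/\beta)$ for $a=1,2$, and $\nu_0^1\to1$. The first equation now prevents $b_a^1$ from lying below $\bar b_a$ by a fixed amount. Thus $b_a^1\to\bar b_a$, and
\[
\beta\nu_a^1\to m_a:=\frac{a\log2}3,\qquad s_a^1=\log\frac{m_a}\beta-\frac{\rho_a\log2}3+o(1).
\]
Since $b_a^j$ increases with $j$, we have $s_a^j\le s_a^1$ and $\nu_a^j\le\exp(js_a^1+\frac13\rho_a\log2+o(1))$. The logistic function is $\frac14$-Lipschitz, so for $j\le k$,
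\begin{equation}\label{eq:s}
0\le s_a^1-s_a^j\le\tfrac34\beta^2\sum_{l=2}^j\nu_a^l\le\tfrac34m_a^2+o(1).
\end{equation}
Now $s_2^1-s_1^1$ tends to $(4-\rho)(\log2)/3\in[0.69,0.93]$, while $\frac34m_1^2<0.05$ and $\frac34m_2^2<0.17$. For large $\beta$, every increment of $\Omega_k:=\sum_{j\le k}(s_2^j-s_1^j)$ therefore lies in $[\frac12,1]$. By \eqref{eq:root},
\[
\log\frac{\mu_k}{1-\mu_k}=\Omega_k-N+\frac{1-\rho}3\Lambda_k+o(1).
\]
Under \eqref{eq:H}, we conclude that
\begin{equation}\label{eq:clock}
\mu_k\le e^{-12}\ \text{ if }\Omega_k\le N-13\text{ and }\eta_k\le\tfrac12,
\qquad\mu_k\ge\tfrac12\ \text{ if }\Omega_k\ge N+1.
\end{equation}

Let $M_k=p_0^k-\max_{i\ge1}p_i^k$. By \eqref{eq:kappa} and $A_{ij}\ge-64$,
\begin{equation}\label{eq:drop}
\mu_k\ge\tfrac12\quad\Longrightarrow\quad p_0^k-p_0^{k-1}\le-102\beta\ \text{ and }\ M_k-M_{k-1}\le-38\beta.
\end{equation}

\paragraph{(III) The inspector is frozen.}
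Let $\hat p^k=p^{k-1}+\beta(\bar d_k,Ay^{k-1})\in\R^4$ be the route logits that would result if the inspector did not move. We claim that always
\begin{equation}\label{eq:apriori}
\lse p^k\le\lse\hat p^k,\qquad\|q^k-q^{k-1}\|_\infty\le\beta\max_{i\ge1}e^{\hat p_i^k-\hat p_0^k}.
\end{equation}
By the first inequality in \eqref{eq:kappa}, $\kappa_k$ times the alarm probability is at most $\beta\sum_{i\ge1}v_ix_i^k(y_i^k-y_i^{k-1})$. This says $\langle x^k,p^k\rangle\le\langle x^k,\hat p^k\rangle$. Adding the entropy of $x^k$ gives the first claim.

For the second, let $i$ be the coordinate of $q$ with the largest increment. Then $y_i^k\ge y_i^{k-1}$, and $v_i\le100$, so $p_i^k-p_0^k\le\hat p_i^k-\hat p_0^k$. The increment is at most $\beta x_i^k/x_0^k$, which proves the claim.

Call step $k$ \emph{frozen} if $\|q^k-q^{k-1}\|_\infty\le\beta e^{-\beta/250}$. Suppose $k\le5N$ and all earlier steps are frozen. Then $y^{k-1}-y^\circ$ and the earlier $\kappa_j$ are exponentially small in $\beta$, so
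\[
\hat p_0^k=\beta\sum_{j\le k}\bar d_j+o(1),\qquad\hat p_i^k=\beta k(Ay^\circ)_i+o(1)\quad(i\ge1).
\]
All four numbers are at most $-4.03\beta k+o(1)$, whatever $\mu_k$ is. By \eqref{eq:entry} and \eqref{eq:apriori}, $\eta_k\le e^{-\beta k/200}$. The same holds at earlier steps, so \eqref{eq:H} holds at $k$. Again by \eqref{eq:apriori}, step $k$ is frozen if
\begin{equation}\label{eq:freeze}
M_{k-1}+\beta(\bar d_k-h)\ge\beta/200,
\end{equation}
and then $M_k$ equals the left side up to $o(1)$.

We apply this inductively from $M_0=0$. While $\Omega_k\le N-13$, \eqref{eq:clock} gives $\bar d_k-h\ge0.007$, so \eqref{eq:freeze} holds. This stage ends at a step $k_1\in[N-14,2N]$, with $M_{k_1}\ge\beta k_1/200$.

After that, $\bar d_k-h\ge-400$, so \eqref{eq:freeze} holds whenever $M_{k-1}\ge500\beta$. Let $k_2$ be the first step after $k_1$ with $M_{k_2}<500\beta$. For large $N$ we have $k_2>k_1+30$. From step $k_1+30$ through $k_2$, \eqref{eq:clock} gives $\mu_k\ge\frac12$. Since $M_{k_1+30}\le\beta(k_1+30)$, \eqref{eq:drop} gives $k_2\le5N$. Hence every step through $k_2$ is frozen.

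\paragraph{(IV) The spiral starts.}
We show by induction that \eqref{eq:H} and $\mu_k\ge\frac12$ hold for all $k>k_2$. Each earlier step is frozen or satisfies \eqref{eq:drop}, so $p_0^{k-1}\le-4.03\beta(k-1)+o(1)$. Using only $\kappa_k\le100\beta$ at the current step,
\[
4.02\beta k+p_0^k\le-0.01\beta k+100\beta+o(1)\le-\beta k/200,
\]
because $k\ge N$ is large. Then \eqref{eq:entry} gives \eqref{eq:H}, and \eqref{eq:clock} gives $\mu_k\ge\frac12$.

Put $k_0=k_2+14$. By \eqref{eq:drop}, $M_k\le-32\beta-38\beta(k-k_0)$ for $k\ge k_0$. Since $\phi_k\le\frac{100}7e^{M_k}$, we get $\sum_{k>k_0}\phi_k\le1$ for large $\beta$. Fourteen steps move the logits by $O(\beta)$. So on routes $1,2,3$, modulo constants,
\[
(p^{k_0},q^{k_0})=\big(\beta k_2\varepsilon(0,-3,-2),\,0\big)+O(1+\beta),
\]
with a constant independent of $N$. As $k_2\ge N$, Lemma~\ref{lem:shadow} applies once $N$ is large. With \eqref{eq:entry} it gives $\liminf_kf_k/(\beta k)\ge0.02$. Thus $\eta_k\to1$, while $x_0^k\to0$.

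\paragraph{(V) Exploitability.}
Player 2 holds player 1 to at most $0$ by blocking and staying out. Against $\sigma_2^k$, let player 1 choose $a=1$ and inspect according to $y^\star$. By \eqref{eq:s}, the test costs him $O(\log\beta/\beta)$, uniformly in $k$. His gain from the smuggling branch tends to $(-\val-4.02)/3>0.011$. For large $\beta$ the total exceeds $1/100$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}(ii)]
Take $\Gamma_1$ and $\beta_0$ from Lemma~\ref{lem:small}. Take $\Gamma_0$ with the start from part (i) for $\lambda_1=1/\beta_0$, choosing $e^L$ to be an integer. Let a public fair coin select one of the two games. R-NaD runs independently in each, and exploitability is the average of the two. For every $\lambda$, one of them has limit inferior at least $1/100$.

The initial policies are rational, and they are nonuniform only at a player's last move. At each such move, replace every action by identical copies, in numbers proportional to its initial probability. Splitting probabilities evenly among copies preserves payoffs, beliefs about the original actions, and KL divergences. It therefore preserves \eqref{eq:fixed}. By uniqueness, R-NaD from the uniform profile in the enlarged game reproduces the sequence above, with the same exploitability.
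\end{proof}

\section{Proof of Lemma~\ref{lem:saddle}}\label{app:useful}

The map $\theta\mapsto\log\sigma+\beta Q^{\lambda,\sigma}(\cdot,\cdot,\pi(\theta))$ is continuous and bounded. By Brouwer's theorem, \eqref{eq:fixed} has a full-support solution $\varpi$.

Given $\pi_1$, replace $\varpi_s$ by $\pi_s$ at player 1's information sets one at a time, earlier sets first. By perfect recall, when $s$ is replaced its belief and continuation are those of $\varpi$, and its probability $P(s)$ is that under $(\pi_1,\varpi_2)$. The objective changes by
\[
P(s)\big[\langle\pi_s-\varpi_s,Q^{\lambda,\sigma}(s,\cdot,\varpi)\rangle-\lambda\KL(\pi_s,\sigma_s)+\lambda\KL(\varpi_s,\sigma_s)\big]
=-\lambda P(s)\KL(\pi_s,\varpi_s),
\]
where we used \eqref{eq:fixed}. So $\varpi_1$ is a best response to $\varpi_2$. Since $\varpi$ has full support, induction along the tree shows that it is the only one. The same holds for player 2, so $\varpi$ is a saddle point. Saddle points of a zero-sum game are interchangeable, so there is no other.\qed

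\end{document}
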